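\documentclass[prl,aps,amssymb,amsmath,a4paper]{revtex4}

\begin{document}
\title{Envelope equation and bright solitons for interacting Quantum Accelerator Modes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum accelerator modes in the $\delta$-kicked accelerator with a Gross-Pitaevskii nonlinearity of strength $u$, at a small detuning $\epsilon$ from a principal resonance. We prove, with an error bound, that the envelope of a mode obeys a cubic Schr\"odinger equation, which is the same for nonresonant stable orbits of any period. The effective mass of the mode changes sign at the resonance. Enhancement or damping is therefore decided by the sign of $u\epsilon$, and not by that of $u$ alone: above the resonance repulsive atoms form an accelerating bright soliton, of explicit shape and width. We also obtain the nonmonotonic dependence of the momentum peak on the coupling, and prove a bound on the Bogoliubov depletion that is quadratic in the number of kicks on the nonlinear time scale.
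\end{abstract}
\maketitle

Quantum Accelerator Modes (QAMs) are seen when cold atoms, falling under gravity, are periodically kicked by a standing wave of light \cite{Ox99}. If the kicking period is close to a multiple of half the Talbot time, part of the cloud gains momentum at a constant rate relative to free fall. The effect has also been produced with a Bose-Einstein condensate \cite{S}, where atomic interactions come into play.

In the falling frame and in dimensionless units, the condensate is described by
\begin{equation}
\label{gp}
i\partial_{t'}\psi=\Big[\tfrac12(\hat p+gt')^2+k\cos x\sum_t\delta(t'-t\tau)+u|\psi|^2\Big]\psi ,
\qquad x\in\mathbb R,\quad \|\psi\|_2=1 .
\end{equation}
Here $k$ and $\tau$ are the strength and period of the kicks, $g=\eta/\tau$ is gravity, and $u>0$ ($u<0$) means repulsion (attraction). Let $\psi_t$ be the state just after the $t$-th kick. Between kicks gravity only generates a translation and a global phase. Up to such a phase,
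\begin{equation}
\label{period}
\psi_{t+1}=e^{-ik\cos x}e^{-id_t\hat p}\,\Phi(\psi_t),\qquad d_t=\tau\eta\,(t+\tfrac12),
\end{equation}
where $\Phi$ is the time-$\tau$ flow of $i\partial_{t'}\psi=-\frac12\psi''+u|\psi|^2\psi$.

The theory for $u=0$ is due to Fishman, Guarneri and Rebuzzini \cite{FGR02}. Put $\tau=2\pi l+\epsilon$ with $l\ge1$ an integer, $h=|\epsilon|$ and $\sigma={\rm sgn}\,\epsilon$. When $h\to0$ with $\kappa=\epsilon k$ and $\tau\eta$ fixed, $h$ acts as a Planck constant for the pseudoclassical map
\begin{equation}
\label{map}
\theta_{t+1}=\theta_t+J_t,\qquad J_{t+1}=J_t+\kappa\sin\theta_{t+1}+\tau\eta .
\end{equation}
With our signs the same map serves on both sides of the resonance (the sign of $k$ is reversed by shifting $x$ by $\pi$). A QAM corresponds to a stable orbit with $\theta_{t+q}=\theta_t$ mod $2\pi$ and $J_{t+q}=J_t+2\pi j$. At quasimomentum $\beta_0$ the mode has momentum
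\begin{equation}
\label{mom}
P_t=\beta_0+\mu_t,\qquad \mu_t=(J_t-\pi l-\tau\beta_0-d_t)/\epsilon ,
\end{equation}
so its acceleration is $a=(2\pi j/q-\tau\eta)/\epsilon$. We define its position by $X_0=0$, $X_{t+1}=X_t+\tau P_t+d_t$.

Interactions were introduced by Rebuzzini, Artuso, Fishman and Guarneri \cite{RAFG}, who integrated (\ref{gp}) numerically for $q=1$, reporting data at $\epsilon=-1$. They found that repulsion damps the mode, weak attraction enhances it, and strong attraction may suppress it. Their data were also consistent with a polynomial growth of the number of noncondensed atoms. To our knowledge no analytical theory of these effects has been given. Later work on QAMs \cite{GR,DGW} concerns the linear model, and work on kicked condensates such as \cite{MRR,LRD} concerns rotors without gravity.

In this letter we derive such a theory for modes of any period $q$, and find that attraction and repulsion exchange their roles across the resonance. The reason can be read off (\ref{mom}): $\partial P_t/\partial\beta_0=-2\pi l/\epsilon$, so the mode has effective mass $-\epsilon/2\pi l$. That a negative mass lets repulsive atoms form solitons is well known in static and driven lattices \cite{Eier,Mitch}, and envelope equations have been justified for static lattices \cite{Sparber,BSTU}. Those theorems assume a fixed Bloch wave as carrier. Here the carrier is metastable, accelerates, and contains of order $h^{-1/2}$ harmonics, while $k$ diverges as $1/h$. We need estimates that are uniform in all of this.

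We fix an elliptic periodic orbit of (\ref{map}), whose stability matrix has eigenvalues $e^{\pm i\omega}$, and assume
\begin{equation}
\label{nr}
e^{im\omega}\ne1,\qquad m=1,\dots,6 .
\end{equation}
The fixed point of \cite{RAFG} has $\omega\simeq1.23$ and satisfies (\ref{nr}). With $\zeta=i\sigma\partial_z$, the map linearized around the orbit is quantized on $L^2(\mathbb R,dz)$ by
\[
M^0_t=e^{i\sigma\kappa\cos\theta_{t+1}\,\zeta^2/2}\,e^{-i\sigma z^2/2}.
\]
The operator ${\cal M}^0=M^0_{q-1}\cdots M^0_0$ quantizes an elliptic rotation. It thus has a basis of Hermite-Gauss eigenfunctions $e_r$, $r\geq0$, with eigenvalues $\lambda_r=\lambda_0e^{-ir\omega}$ for a suitable sign of $\omega$. Let $\varphi$ be any normalized finite combination of the $e_r$, for instance the Gaussian $e_0$.

We consider states of the form
\begin{equation}
\label{ans}
\Psi_t(x)=\frac{e^{i\beta_0x}}{\sqrt L}\,A\Big(\nu^2t,\frac{x-X_t}{L}\Big)\,
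h^{1/4}\sum_{n\in\mathbb Z}\varphi_t\big(\sigma\sqrt h\,(n-\mu_t)\big)\,e^{in(x-\theta_t)} .
\end{equation}
This is a periodic wave sitting in the pseudoclassical island, under an envelope of width $L$. In momentum it is a comb of narrow peaks around $P_t$, like the tailored initial state of \cite{RAFG}. The two relevant parameters and the envelope equation are
\begin{equation}
\label{nls}
\nu^2=\frac{2\pi l\tau}{hL^2},\qquad \Lambda=\frac{u\epsilon L}{\pi l},\qquad\qquad
i\sigma\,\partial_sA=\tfrac12\partial_y^2A+\Lambda|A|^2A .
\end{equation}
We monitor the density averaged over one lattice cell and the quasimomentum distribution,
\[
\rho_t(x)=\frac1{2\pi}\int_{x-\pi}^{x+\pi}|\psi_t|^2dx',\qquad f(\beta,t)=\sum_n|\hat\psi_t(n+\beta)|^2 .
\]
Hats on functions denote unitary Fourier transforms, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $\cal S$ is the Schwartz space.

\medskip\noindent{\bf Theorem 1.} {\it Fix $l$, the map (\ref{map}), an orbit satisfying (\ref{nr}), $\varphi$, and positive numbers $c_0,\Lambda_0,K$. There are constants $C,\nu_0$ and profiles $\varphi_t$ with the following properties. The $\varphi_t$ do not depend on $u,L,A$, are bounded in $\cal S$ uniformly in $t$ and $h$, and have $\|\varphi_t\|_2=1+O(\sqrt h)$.

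Suppose that $c_0\sqrt h\le\nu\le\nu_0$ and $|\Lambda|\le\Lambda_0$. Let $A$ solve (\ref{nls}), with $\|A\|_2=1$ and $\langle\xi\rangle^4|\hat A(s,\xi)|\le K$ for $0\le s\le s_1\le\infty$. Let $\psi_0$ be the state (\ref{ans}) at $t=0$, with $\varphi$ in place of $\varphi_0$, normalized to one. Then, with real phases $\alpha_t$ and $E_t=C\nu e^{C\nu^2t}$,
\begin{gather}
\|\psi_t-e^{i\alpha_t}\Psi_t\|_2\le E_t ,\label{r1}\\
\big|L\rho_t(X_t+Ly)-|A(\nu^2t,y)|^2\big|\le E_t ,\qquad
\big|L^{-1}f(\beta_0+\xi/L,t)-|\hat A(\nu^2t,\xi)|^2\big|\le E_t ,\label{r2}
\end{gather}
for all $y$, all $|\xi|\le L/2$, and $\nu^2t\le\min\{s_1,(2C)^{-1}\ln(1/\nu)\}$.}
\medskip

Equation (\ref{nls}) preserves $\cal S$, so for $A(0)\in\cal S$ a bound $K$ exists for every finite $s_1$. The coupling $u$ need not be small: fixed $u$ corresponds to $L\sim1/h$ and $\nu\sim\sqrt h$, and larger couplings are allowed as long as $u^2h$ is small. By (\ref{r1}), all but a vanishing fraction of the atoms stay in the mode and keep the acceleration $a$ of the linear theory. Neither $k$, $g$ nor the orbit enters (\ref{nls}), and the equation is focusing precisely when $u\epsilon>0$.

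The most notable consequence concerns the envelope $A(0,y)=2^{-1/2}{\rm sech}\,y$. Choose $L=2\pi l/|u\epsilon|$, so that $\Lambda=2\,{\rm sgn}(u\epsilon)$ and $\nu^2=\tau u^2h/2\pi l$. If $u\epsilon>0$ then $A(s)=e^{-i\sigma s/2}A(0)$, and we may take $s_1=\infty$. At fixed $u$, Theorem 1 gives a constant $c>0$ such that
\begin{equation}
\label{sol}
\rho_t(x)=\frac{u\epsilon}{4\pi l}\Big[{\rm sech}^2\frac{u\epsilon\,(x-X_t)}{2\pi l}+O(h^{1/4})\Big],
\qquad t\le c\,h^{-1}\ln(1/h).
\end{equation}
The QAM is then an accelerating bright soliton. It requires attractive atoms below the resonance and {\em repulsive} atoms above it.

For the same initial state without interaction, $|A|^2\le\|A(0)\|_1^2/2\pi s=\pi/4s$, and Theorem 1 again applies with $s_1=\infty$. The soliton therefore exceeds the linear peak density by a factor of at least $(2s/\pi)(1-o(1))$. In the time range of (\ref{sol}) this factor becomes arbitrarily large as $h\to0$. If instead $u\epsilon<0$, equation (\ref{nls}) is defocusing and $\max_y|A|\to0$ as $s\to\infty$ \cite{Caz}.

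The heights of the mode can be analyzed for general bell-shaped envelopes. By (\ref{r2}) they are given by $H_x(\Lambda,s)=\max_y|A|^2$ in position and $H_p(\Lambda,s)=\max_\xi|\hat A|^2$ in quasimomentum.

\medskip\noindent{\bf Proposition.} {\it Let $A(0)=A_0\in\cal S$ be even and positive, with a unique, nondegenerate maximum at $0$. Put $D=\int A_0\int A_0^5-(\int A_0^3)^2$ and $\Lambda_*=D^{-1}\int A_0\int A_0A_0'^2$. Then $D,\Lambda_*>0$ and, for fixed $\Lambda$ and small $s$,
\begin{align*}
H_x(\Lambda,s)-H_x(0,s)&=\Lambda\,A_0(0)^3|A_0''(0)|\,s^2+O(s^4),\\
H_p(\Lambda,s)-H_p(0,s)&=\frac D{2\pi}\,\Lambda(\Lambda_*-\Lambda)\,s^2+O(s^4).
\end{align*}}

{\it Proof.} The Cauchy-Schwarz inequality gives $D>0$. Both $|A|^2$ and $|\hat A|^2$ are even in their spatial argument and initially have a unique, nondegenerate maximum at the origin. The maxima thus stay there for small $s$. Their values are even in $s$, because $A(-s)=\bar A(s)$.

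At $s=0$ we have $\partial_sA=-i\sigma Y$, with $Y=\frac12A_0''+\Lambda A_0^3$. From $\partial_s|A|^2=\sigma\,{\rm Im}(\bar AA'')$ we get $\partial_s^2|A|^2=YA_0''-A_0Y''$. At $y=0$ the part depending on $\Lambda$ is $-2\Lambda A_0^3A_0''$, which gives the first formula.

The integral $m(s)=\int A\,dy$ obeys $m'=-i\sigma\Lambda\int|A|^2A$. Hence $m''(0)=-\Lambda\int A_0^2Y=\Lambda\int A_0A_0'^2-\Lambda^2\int A_0^5$. Expanding $H_p=|m|^2/2\pi$ gives the second formula. $\square$
\medskip

Note that a fixed small $s$ still means a large number $s/\nu^2$ of kicks. For $\epsilon<0$, repulsion lowers both peaks and attraction raises the one in position. The peak in quasimomentum is raised only for $0<\Lambda<\Lambda_*$, and is lowered by stronger attraction. (For the sech envelope $\Lambda_*=2$, the soliton value.) These three regimes parallel those found numerically in \cite{RAFG}. For $\epsilon>0$ the same statements hold with the sign of $u$ reversed. We do not claim to derive the curves of \cite{RAFG}: they refer to $h=1$ and to a narrow packet lying partly outside the island, where further mechanisms may act.

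We now prove Theorem 1. Constants may change from line to line and depend only on the data fixed in the theorem. As in the static case \cite{BSTU}, we estimate errors in Bloch variables, using a norm adapted to convolutions. To a function $F(\theta,\xi)=\sum_nF_n(\xi)e^{in\theta}$, continuous in $\xi\in\mathbb R$, we associate
\[
\Pi F(x)=\frac1{\sqrt{2\pi L}}\int F(x,\xi)\,e^{i(\beta_0+\xi/L)x}d\xi,\qquad
\|F\|=\sup_\xi\,\langle\xi\rangle^2\Big(\sum_n|F_n(\xi)|^2\Big)^{1/2}.
\]
Then
\begin{equation}
\label{fold}
\widehat{\Pi F}(\beta_0+n+\xi/L)=\sqrt L\sum_{m}F_{n-m}(\xi+mL).
\end{equation}
For $|\xi|\le L/2$, the $\ell^2$ norm in $n$ of (\ref{fold}) is at most $C\sqrt L\langle\xi\rangle^{-2}\|F\|$. Integrating over $\xi$ gives the first of the following bounds, and Minkowski's inequality gives the second:
\begin{equation}
\label{proj}
\|\Pi F\|_2\le C\|F\|,\qquad \|\Pi F\|_{L^2(x-\pi,\,x+\pi)}\le CL^{-1/2}\|F\| .
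\end{equation}

Write $p=n+\beta_0+\xi/L$, and let $S(t')$ multiply $F_n(\xi)$ by $e^{-it'p^2/2}$. The linear part of (\ref{period}) lifts to $U_t=e^{-ik\cos\theta}e^{-id_tp}S(\tau)$. This operator is an isometry for $\|\cdot\|$, however large $k$ is. For the nonlinear part define, with $\xi_2=\xi_1+\xi_3-\xi$,
\[
{\cal C}(F)(\theta,\xi)=\iint F(\theta,\xi_1)\bar F(\theta,\xi_2)F(\theta,\xi_3)\,d\xi_1d\xi_3,\qquad
T(F)=\frac1{4\pi\tau}\int_0^\tau S(-t')\,{\cal C}(S(t')F)\,dt' .
\]

\noindent{\bf Lemma 1.} {\it On any fixed ball $\|F\|\le R$, the map $T$ is bounded and Lipschitz, uniformly in $h$ and $L$. For small $\nu$ one has $\Phi(\Pi F)=\Pi S(\tau)[F+{\cal R}(F)]$, where
\[
{\cal R}(F)=-i\sigma\Lambda\nu^2T(F)+O(\nu^4),\qquad \|{\cal R}(F)-{\cal R}(F')\|\le C\nu^2\|F-F'\| .
\]
The solution $\psi$ between the kicks satisfies $\|\psi\|_{L^4([0,\tau]\times\mathbb R)}\le CL^{-1/4}$.}

{\it Proof.} Since $u/2\pi L=\sigma\Lambda\nu^2/4\pi\tau$, the lifted equation is
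\begin{equation}
\label{duh}
F(t')=S(t')F-\frac{i\sigma\Lambda\nu^2}{4\pi\tau}\int_0^{t'}S(t'-t'')\,{\cal C}(F(t''))\,dt'' .
\end{equation}
Let $Q=[0,\tau]\times\mathbb T$. Zygmund's inequality \cite{Zyg} states that $\|e^{it'\partial_\theta^2/2}v\|_{L^4(Q)}\le C\|v\|_{L^2(\mathbb T)}$. It holds for $S(t')$ at each $\xi$ with the same constant, because quasimomentum only produces a time-dependent translation and phase. By duality, the Duhamel integral maps $L^{4/3}(Q)$ into $L^\infty_{t'}L^2_\theta$, and the integral extended over all of $[0,\tau]$ maps $L^{4/3}(Q)$ into $L^4(Q)$. The Christ-Kiselev lemma \cite{CK} allows the restriction to $t''<t'$ whenever the time exponent of the range exceeds that of the domain, as it does here.

Consider the space with norm $\sup_\xi\langle\xi\rangle^2\|F(\cdot,\cdot,\xi)\|_{{\cal X}}$, where ${\cal X}=L^\infty_{t'}L^2_\theta\cap L^4(Q)$. By H\"older's inequality and $\langle\xi\rangle^{-2}*\langle\xi\rangle^{-2}\le C\langle\xi\rangle^{-2}$, the integral in (\ref{duh}) is a bounded trilinear form on this space. For small $\nu$, equation (\ref{duh}) is thus solved by contraction. The solution is Lipschitz in $F$ and equals $S(t')F+O(\nu^2)$. Inserting this in (\ref{duh}) gives the claims on $T$ and $\cal R$.

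Up to phases, the values $\Pi F(\theta+2\pi m)$, $m\in\mathbb Z$, are the Fourier coefficients of the periodization in $\beta$ of $\sqrt{L/2\pi}\,F(\theta,L\beta)e^{i\beta\theta}$. The Hausdorff-Young and Minkowski inequalities then bound $\|\Pi F(\cdot)\|_{L^4}$ by
\[
C\sqrt L\sum_m\|\langle L\beta\rangle^{-2}\|_{L^{4/3}(m-1/2,\,m+1/2)}\le CL^{-1/4}.
\]
So $\Pi F(t')$ solves the cubic equation on the line and lies in $L^\infty L^2\cap L^4L^4$. Its cubic term lies in $L^{4/3}L^{4/3}\subset L^{8/7}L^{4/3}$. By the Strichartz estimates it is the unique $L^2$ solution \cite{Caz}. $\square$
\medskip

In the linear dynamics, the envelope separates exactly from the motion inside the island. For $\phi\in\cal S$ and a function $B(\xi)$, set
\begin{equation}
\label{G}
G_t[\phi,B]_n(\xi)=h^{1/4}e^{-in\theta_t-iX_t\xi/L}\,\phi(z)B(\xi),\qquad
z=\sigma\sqrt h\,(n-\mu_t)+\frac{\tau\xi}{L\sqrt h} .
\end{equation}
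Let $G^0_t$ be the same expression without the last term in $z$, so that $\Psi_t=\Pi G^0_t[\varphi_t,\hat A(\nu^2t)]$. Comparison of a sum with an integral gives, uniformly in $z_0$ and on bounded sets of $\cal S$,
\begin{equation}
\label{riem}
\sqrt h\sum_n|\phi(z_0+\sqrt h\,n)|^2=\|\phi\|_2^2+O(\sqrt h).
\end{equation}
We apply this to $\phi$ and $\phi'$, and note that $\tau/L\sqrt h\le C\nu$. This yields
\begin{equation}
\label{GG}
\|G_t[\phi,B]\|\le C\sup\langle\xi\rangle^2|B|,\qquad
\|G_t[\phi,B]-G_t^0[\phi,B]\|\le C\nu\sup\langle\xi\rangle^3|B| .
\end{equation}

\noindent{\bf Lemma 2.} {\it Up to a phase factor independent of $\phi$ and $B$,
\[
U_tG_t[\phi,B]=G_{t+1}[M_t\phi,\;e^{i\sigma\nu^2\xi^2/2}B],\qquad M_t=e^{-i\sigma\kappa W_t(\zeta)}e^{-i\sigma z^2/2},
\]
where $hW_t(\zeta)=\cos(\theta_{t+1}+\sqrt h\zeta)-\cos\theta_{t+1}+\sqrt h\,\zeta\sin\theta_{t+1}$.}

{\it Proof.} Use $\pi ln^2=\pi ln$ mod $2\pi$, as in \cite{FGR02}, and complete the square. Modulo $2\pi$ and a term independent of $n$ and $\xi$,
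\[
\tfrac12\tau p^2+d_tp=\tfrac12\sigma z^2+J_tn+(\tau P_t+d_t)\,\xi/L-\tfrac12\sigma\nu^2\xi^2 .
\]
Indeed, with $\beta=\xi/L$, both sides reduce to
\[
\tfrac12\epsilon n^2+(\pi l+\tau\beta_0+d_t+\tau\beta)n+(\tau\beta_0+d_t)\beta+\tfrac12\tau\beta^2 .
\]
Free evolution therefore multiplies $\phi$ by $e^{-i\sigma z^2/2}$ and $B$ by $e^{i\sigma\nu^2\xi^2/2}$, and advances $\theta_t$ and $X_t$ by one step.

Multiplication by $e^{i\theta}$ shifts $n$ by one, so it acts on the profile as $e^{i(\theta_{t+1}+\sqrt h\zeta)}$. The kick then acts as $\exp[-ik\cos(\theta_{t+1}+\sqrt h\zeta)]$. The part of this exponent linear in $\zeta$ is a translation of $z$, which replaces $\mu_t$ by $\mu_t+k\sin\theta_{t+1}=\mu_{t+1}$. What remains is a constant phase times $e^{-i\sigma\kappa W_t}$. $\square$
\medskip

Next we construct the profiles, by the standard method for quasimodes near a stable orbit \cite{Ral}.

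\medskip\noindent{\bf Lemma 3.} {\it There are $\varphi_t$, uniformly bounded in $\cal S$, with $\|\varphi_t\|_2=1+O(\sqrt h)$, such that $\varphi_0=\varphi+O(\sqrt h)$ and $M_t\varphi_t=\varphi_{t+1}+O(h^{3/2})$ in $\cal S$, uniformly in $t$.}

{\it Proof.} The operators $M_t$ are unitary and $q$-periodic in $t$. They are equicontinuous on $\cal S$, since $W_t$ and its derivatives have polynomial bounds uniform in $h$. Taylor expansion of $W_t$ gives, on $\cal S$,
\[
{\cal M}:=M_{q-1}\cdots M_0={\cal M}^0(1+\sqrt h\,V_1+hV_2)+O(h^{3/2}).
\]
Here $V_1$ is an odd cubic polynomial in $(z,\zeta)$, and $V_2$ is an even polynomial of degree at most six. Both $z$ and $\zeta$ change the index of $e_r$ by $\pm1$. By (\ref{nr}), the equations
\[
(\lambda_r-{\cal M}^0)e_r'={\cal M}^0V_1e_r,\qquad
(\lambda_r-{\cal M}^0)e_r''={\cal M}^0(V_1e_r'+V_2e_r)-\lambda_r\gamma_re_r ,
\]
with $\gamma_r=\langle e_r|V_1e_r'+V_2e_r\rangle$, have solutions in the span of the $e_{r'}$ with $0<|r'-r|\le6$.

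Then $\tilde e_r=e_r+\sqrt h\,e_r'+he_r''$ obeys ${\cal M}\tilde e_r=\lambda_re^{h\gamma_r}\tilde e_r+O(h^{3/2})$. Unitarity of $\cal M$ forces ${\rm Re}\,\gamma_r=0$. If $\varphi=\sum_rw_re_r$, we set
\[
\varphi_{mq+m'}=M_{m'-1}\cdots M_0\sum_rw_r(\lambda_re^{h\gamma_r})^m\,\tilde e_r,\qquad 0\le m'<q .
\]
These profiles have all the stated properties. $\square$
\medskip

The key step is that, over one period, the interaction does not deform the state inside the island. Let ${\cal N}(B)=(2\pi)^{-1}\iint B(\xi_1)\bar B(\xi_2)B(\xi_3)\,d\xi_1d\xi_3$, so that ${\cal N}(\hat A)$ is the Fourier transform of $|A|^2A$.

\medskip\noindent{\bf Lemma 4.} {\it If $\langle\xi\rangle^3|B|\le K$, then $\|T(G_t[\varphi_t,B])-G_t[\varphi_t,{\cal N}(B)]\|\le C\nu$.}

{\it Proof.} The function $\langle\xi\rangle^3{\cal N}(B)$ is bounded as well. By (\ref{GG}) and Lemma 1 we may therefore replace $G_t$ by $G_t^0$. Put $c_n=h^{1/4}e^{-in\theta_t}\varphi_t(\sigma\sqrt h(n-\mu_t))$. In norms of sequences,
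\begin{equation}
\label{cn}
\|c\|_2^2=1+O(\sqrt h),\quad \|c\|_\infty\le Ch^{1/4},\quad \|c\|_1\le Ch^{-1/4},\quad \|(n-\mu_t)c\|_2\le Ch^{-1/2}.
\end{equation}
With $b=(\xi_1-\xi)/L$ and $b'=(\xi_3-\xi)/L$, the definition of $T$ reads
\begin{gather*}
T(G_t^0)_n(\xi)=\frac{e^{-iX_t\xi/L}}{4\pi}\iint B(\xi_1)\bar B(\xi_2)B(\xi_3)\,Z_n\,d\xi_1d\xi_3,\\
Z_n=\sum_{m,m'}c_{n+m}\bar c_{n+m+m'}c_{n+m'}I_{mm'},\qquad
I_{mm'}=\frac1\tau\int_0^\tau e^{it'(m+b)(m'+b')}dt' .
\end{gather*}
We claim that
\begin{equation}
\label{Z}
\|Z-2c\|_2\le C\big[\sqrt h+(|b|+|b'|)/\sqrt h\,\big].
\end{equation}
If $|b|$ or $|b'|$ exceeds $1/2$, this follows from $|I_{mm'}|\le1$ and $\|Z\|_2\le\|c\|_1^2\|c\|_2$. Otherwise we split the sum into three parts.

(i) The terms with $m=0$ give $c_n\sum_{m'}|c_{n+m'}|^2I_{0m'}$, and $|I_{0m'}-1|\le C|b|(1+|m'|)$. By (\ref{cn}) they equal $c$, up to $O(\sqrt h+|b|/\sqrt h)$ in $\ell^2$. The terms with $m'=0$ give a second $c$ in the same way.

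(ii) The term $m=m'=0$ has been counted twice. Its norm is at most $\|c\|_\infty^2\|c\|_2\le C\sqrt h$.

(iii) For $mm'\ne0$ we have $|(m+b)(m'+b')|\ge|mm'|/4$. Since $\tau$ is close to $2\pi l$,
\[
\tau(m+b)(m'+b')=\epsilon mm'+\tau(mb'+m'b+bb')\quad{\rm mod}\ 2\pi .
\]
Performing the integral gives $|I_{mm'}|\le C(h+|b|+|b'|)$. By Young's inequality these terms have norm at most $C(h+|b|+|b'|)\|c\|_1^2\|c\|_2$. This proves (\ref{Z}).

The right side of (\ref{Z}) is at most $C\nu\langle\xi_1\rangle\langle\xi_2\rangle\langle\xi_3\rangle$. After integration against the three factors $B$, the error is at most $C\nu\langle\xi\rangle^{-2}$. The main term $2c_n$ gives $G_t^0[\varphi_t,{\cal N}(B)]$. $\square$
\medskip

The splitting into direct, exchange and diagonal terms is familiar for the cubic equation on a ring \cite{Bou}. Here the diagonal term is small because many momenta are occupied, and the nonresonant terms are small because of the Talbot revival. What is left is twice the mean density.

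\medskip{\it Proof of Theorem 1.} Put $B_t=\hat A(\nu^2t)$. By Duhamel's formula for (\ref{nls}),
\[
B_{t+1}=e^{i\sigma\nu^2\xi^2/2}\Big[B_t-i\sigma\Lambda\int_0^{\nu^2}e^{-i\sigma s\xi^2/2}{\cal N}(\hat A(\nu^2t+s))\,ds\Big].
\]
The bound $K$ implies that the $s$-derivative of the integrand is $O(\langle\xi\rangle^{-2})$. Hence the integral equals $\nu^2{\cal N}(B_t)+O(\nu^4\langle\xi\rangle^{-2})$.

Let $\tilde F_t=e^{i\alpha_t}G_t[\varphi_t,B_t]$, where $\alpha_0=0$ and $\alpha_t$ accumulates the phases of Lemma 2. Applying Lemmas 1, 4, 2 and 3 in this order,
\[
\|U_t[\tilde F_t+{\cal R}(\tilde F_t)]-\tilde F_{t+1}\|\le C(\nu^3+h^{3/2})\le C\nu^3 .
\]
By (\ref{fold}) and (\ref{riem}), the factor normalizing the initial state is $1+O(\sqrt h)$. So $\psi_0=\Pi F_0$ with $\|F_0-\tilde F_0\|\le C\nu$. The exact solution is $\psi_t=\Pi F_t$, with $F_{t+1}=U_t[F_t+{\cal R}(F_t)]$. As long as $\Delta_t=\|F_t-\tilde F_t\|\le1$, Lemma 1 gives
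\[
\Delta_{t+1}\le(1+C\nu^2)\Delta_t+C\nu^3,\qquad\text{hence}\qquad \Delta_t\le C\nu e^{C\nu^2t}.
\]
In the stated range of $t$ this is at most $C\sqrt\nu<1$, which closes the induction. By (\ref{GG}), the same bound holds with $G_t^0$ in place of $G_t$.

Now (\ref{r1}) is the first inequality in (\ref{proj}). The estimate on $\rho_t$ follows from the second one and from (\ref{riem}), because $A$ varies by $O(1/L)$ over a cell. The estimate on $f$ follows from (\ref{fold}) and (\ref{riem}), because the terms with $m\neq0$ in (\ref{fold}) have $\ell^2$ norm $O(L^{-3/2})$. $\square$
\medskip

Two stability issues deserve comment. The first is tunnelling out of the island \cite{sfgr}. It needs no separate treatment, since (\ref{r1}) bounds every loss from the mode. The second is depletion of the condensate. As in \cite{RAFG}, we use the lowest order of the expansion of Castin and Dum \cite{CD}, where the number of noncondensed atoms is $\langle\delta\hat N\rangle=\sum_m\|v_m\|_2^2$. We keep all the modes in this sum, and start with no excitations, $v_m(0)=0$.

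\medskip\noindent{\bf Theorem 2.} {\it Under the assumptions of Theorem 1, and for $|u|\le u_0$, there is a constant $C$ such that in the same range of $t$
\begin{equation}
\label{dep}
\langle\delta\hat N(t)\rangle\le C\,\frac{u^2t^2}{L}\,e^{C\nu^2t}.
\end{equation}}

{\it Proof.} Between kicks the linearized equation is $i\partial_{t'}w=-\frac12w''+2u|\psi|^2w+u\psi^2\bar w$. Write its solution after $t$ kicks as ${\cal U}_tw_0+{\cal V}_t\bar w_0$, and the map over the following period as ${\cal U}w+{\cal V}\bar w$. The Castin-Dum modes are solutions of the linearized equation, projected orthogonally to the condensate \cite{CD}. So $\langle\delta\hat N\rangle\le\|{\cal V}_t\|_{HS}^2$, in Hilbert-Schmidt norm.

We first bound operator norms. Decompose $w=\int_0^1w_\beta e^{i\beta x}d\beta$ into Bloch waves; the norms of $w_\beta$ extend periodically in $\beta$. Since $\psi=\Pi F$, the fibers of $|\psi|^2w$ and $\psi^2\bar w$ are $(2\pi L)^{-1}$ times convolutions of two factors $F$ or $\bar F$ with $w_\beta$ or $\bar w_{-\beta}$. The estimates of Lemma 1, with Minkowski's inequality, bound the Duhamel term in $L^2_\beta{\cal X}$ by $C|u|/L\le C\nu^2$ times the norm of $w$. The one-period map thus differs from a unitary one by $O(\nu^2)$. Therefore $\|{\cal U}\|\le1+C\nu^2$ and $\|{\cal U}_t\|\le e^{C\nu^2t}$.

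Next we bound $\|{\cal V}\|_{HS}$, omitting the unitary translation and kick. Over one period, the Strichartz estimates and conservation of the norm give $\|\psi\|_{L^4_{t'}L^\infty_x}\le C$ \cite{Caz}. Let $O(t')$ be the unitary propagator of $-\frac12\partial_x^2+2u|\psi|^2$. Put ${\cal K}=O^\dagger u\psi^2\bar O$, where the bar conjugates the kernel; then $\int_0^\tau\|{\cal K}\|dt'\le C$. The operator ${\cal B}=O^\dagger{\cal V}$ obeys
\[
{\cal B}(t')=-i\int_0^{t'}{\cal K}(t_1)\,dt_1+\int_0^{t'}\!\!\int_0^{t_1}{\cal K}(t_1)\bar{\cal K}(t_2){\cal B}(t_2)\,dt_2\,dt_1 .
\]
Iterating, $\|{\cal V}\|_{HS}\le C\sup_{t'}\|\int_0^{t'}{\cal K}\|_{HS}$.

The scalar product of a kernel $\Gamma_0\in L^2(\mathbb R^2)$ with $\int{\cal K}$ is $u\iint\psi^2(t',x)\bar\Gamma(t',x,x)\,dx\,dt'$. Here $\Gamma=(O\otimes O)\Gamma_0$ solves a two-particle Schr\"odinger equation, with a potential bounded in $L^1_{t'}L^\infty$. The Strichartz estimate in the relative coordinate, with values in $L^2$ of the center of mass, and Duhamel's formula give
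\[
\|\Gamma(t',x,x)\|_{L^4_{t'}L^2_x}\le C\|\Gamma_0\|_2 .
\]
(Estimates of this kind are used for pair excitations in \cite{GM}.) By duality and Lemma 1,
\[
\|{\cal V}\|_{HS}\le C|u|\,\|\psi^2\|_{L^{4/3}_{t'}L^2_x}\le C|u|\,\|\psi\|^2_{L^4}\le C|u|L^{-1/2}.
\]
Finally ${\cal V}_{t+1}={\cal U}{\cal V}_t+{\cal V}\bar{\cal U}_t$, so $\|{\cal V}_t\|_{HS}\le C|u|L^{-1/2}\,t\,e^{C\nu^2t}$. $\square$
\medskip

The exponential in (\ref{dep}) is bounded on the time scale $t\sim\nu^{-2}$ over which the nonlinear effects develop. On that scale the depletion obeys a quadratic bound. For the soliton (\ref{sol}) it is $O(1/h)$ atoms, a negligible fraction of a condensate with $N\gg1/h$.

To indicate the scales involved, take $u\simeq0.5$, the value estimated in \cite{RAFG} for the repulsive rubidium condensate of \cite{S}, with $l=1$ and $\epsilon=+0.2$. The soliton then has $L\simeq63$, or ten lattice periods, and the dispersion time $\nu^{-2}$ is about twenty kicks. These figures are only indicative, because we have not evaluated the constants in the theorems, and the atoms must be prepared inside the island. The proposed test is simple: with the same atoms and the same pseudoclassical map, reversing the detuning should turn damping into enhancement.

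We have derived the envelope equation of interacting QAMs of arbitrary period, with an error that vanishes at the resonance. It shows that the effect of interactions is governed by the sign of $u\epsilon$, it yields accelerating bright solitons for either sign of $u$, and it comes with a bound on the depletion. The proofs cover a number of dispersion times that grows logarithmically as the resonance is approached. The behavior at longer times, and that of packets overlapping the chaotic sea, remains open.

\end{document}
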